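# 1-supertransitive subfactors with index less than $4+\sqrt{13}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Morrison and Penneys classified the 1-supertransitive subfactors without intermediate subfactors up to index $6\frac15$. We extend the classification to all indices below $4+\sqrt{13}\approx7.606$. Exactly eight further standard invariants occur, all from finite groups or quantum groups. An example of Haagerup type exists at index $4+\sqrt{13}$.

## 1. Introduction

An irreducible finite-index II$_1$ subfactor $N\subset M$ is *1-supertransitive* if $L^2(M)\ominus L^2(N)$ is a reducible $N$–$N$ bimodule. It is *maximal* if it has no proper intermediate subfactor.

**Previous results.** All standard invariants are known up to index $5\frac14$ [JMS, IMPPS, AMP]. For 1-supertransitive subfactors the best bound known to us is $6\frac15$, due to Liu, Morrison and Penneys [LMP], building on Morrison and Peters [MP]. Up to that index there are seven maximal 1-supertransitive standard invariants: one of index $3$, two of index $5$, one of index about $5.049$, and three of index $3+2\sqrt2$. The skein-theoretic classifications [BJL, Liu] have no index bound, but they assume generation by a 2-box together with a dimension bound or a skein relation.

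**Theorem.** *Let $N\subset M$ be a maximal 1-supertransitive subfactor with*
$$6\tfrac15<[M:N]<4+\sqrt{13}.$$
*Its standard invariant is exactly one of the following eight, and all eight occur.*

* **(a)** *The quantum $SO(3)$ subfactor, that is, the reduced subfactor of $A_{h-1}$ at $f^{(2)}$, for $h=9,10,11,12$. The indices are $(1+2\cos\frac{2\pi}h)^2\approx6.411,\ 6.854,\ 7.196,\ 7.464$.*
* **(b)** *The subfactor $\mathcal R\rtimes H\subset\mathcal R\rtimes(\mathbb Z/7\rtimes H)$ of index $7$, where $H\le(\mathbb Z/7)^\times$ has order $1$, $2$ or $3$.*
* **(c)** *The subfactor of the vector representation of quantum $Sp(4)$ at level $3$, of index $4+2\sqrt3$.*

Neither finite depth nor generation by 2-boxes is assumed. The examples are known; the completeness of the list is new.

Put $\varphi=\frac{1+\sqrt5}2$. If a subfactor in this range has an intermediate subfactor, the smaller of the two indices is $2$ or $\varphi^2$. Together with the Theorem this gives:

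**Corollary.** *There are exactly fifteen maximal 1-supertransitive standard invariants of index less than $4+\sqrt{13}$. The indices of all 1-supertransitive subfactors in $(6\frac15,4+\sqrt{13})$, maximal or not, are exactly*
$$7,\qquad(1+2\cos\tfrac{2\pi}h)^2\ \ (9\le h\le12),\qquad8\cos^2\tfrac\pi h\ \ (7\le h\le14).$$

The last values are realized by tensor products, and the composite value $\varphi^4$ is the case $h=10$ of the second family. We do not classify the non-maximal subfactors, just as [LMP] does not at index $6$.

The endpoint is natural. Grossman and Snyder [GS] found a subfactor of index $4+\sqrt{13}$ whose even part is a Haagerup category. It is maximal because its index does not factor, and 1-supertransitive because that category has no simple object of dimension $3+\sqrt{13}$. So the Theorem fails at the endpoint.

**Method.** We run no graph enumeration, although we quote classifications at smaller index that do. The main step treats the subfactor as a strongly regular graph with real parameters. It adapts the subconstituent analysis of Cameron, Goethals and Seidel [CGS] and Terwilliger [T]. The use of intermediate subfactors and small dimensions follows [MP, LMP]. The heptagon argument in §7 is in the spirit of Jones's quadratic tangles [J].

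## 2. Conventions and quoted results

We write $+$ for direct sum, juxtaposition for fusion, $d$ for statistical dimension, and $\langle V,W\rangle=\dim\operatorname{Hom}(V,W)$. Frobenius reciprocity is used freely. A nonzero bimodule has dimension at least $1$, and dimensions below $2$ have the form $2\cos(\pi/h)$. A simple bimodule $Y$ defines an irreducible subfactor of index $d(Y)^2$, and we apply subfactor terminology to $Y$.

Intermediate subfactors of $Y$ correspond to biprojections [B], to $*$-subalgebras of $Y\bar Y$, and to factorizations $Y\cong Y_1Y_2$. The subalgebra is then $Y_1\bar Y_1$, and $\bar Y_2Y_2\subset\bar YY$. In particular, the summands of $Y\bar Y$ lying in a given rigid tensor subcategory define an intermediate subfactor.

We use the following results.

**(Q1)** [JMS] Below index $4$ the principal graphs are $A_{h-1}$, $D_{2j}$, $E_6$, $E_8$. The subfactors of index in $(3.4,5)$ that are 2-supertransitive but not 4-supertransitive are those below, with their duals.

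| Subfactor | Dimension at depth 2 | Dimensions at depth 4 |
|---|---|---|
| $D_6$, $E_6$, $E_6^{(1)}$, 2221 | (not needed) | less than $2$ |
| $E_7^{(1)}$ | $3$ | $2,\ 3$ |
| Haagerup | $\frac{3+\sqrt{13}}2$ | among $\frac{1+\sqrt{13}}2,\ \frac{3+\sqrt{13}}2,\ \frac{5+\sqrt{13}}2$ |
| 3311 | $2+\sqrt3$ | $1+\sqrt3,\ 2+\sqrt3$ |

**(Q2)** [JMS, IMPPS, MP, LMP] If $Y$ is 1-supertransitive and $4<d(Y)^2<3+2\sqrt2$, then $d(Y)^2\ge5$, and in at least one of $Y\bar Y$, $\bar YY$ every simple summand has dimension at most $\varphi^2$. Indeed, $Y$ is one of the examples of index $5$ or $5.049\ldots$ above, or is composed of subfactors of indices $2$ and $\varphi^2$.

**(Q3)** Dimensions in a unitary fusion category are cyclotomic integers [ENO]. By Ostrik's classification [O], a unitary fusion category with exactly three simple objects has a nontrivial simple object of dimension less than $2$.

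**(Q4)** [BJL, Theorem 1.1 and §2.4] A subfactor planar algebra generated by a 2-box, with 14-dimensional 3-box space, is either the example of index $5.049\ldots$ or the quantum $Sp(4)$ planar algebra with loop value $q^4+q^2+q^{-2}+q^{-4}$. Here $q\ge1$, or $q=e^{\pi i/\ell}$ with $\ell\ge12$ even. The case $\ell=12$ is level $3$, and every other $Sp(4)$ case has index greater than $9$.

**(Q5)** [GS, Theorem 3.4; MPS, Theorem A] Let $P$ be a symmetrically self-dual simple object of dimension $k>2$ in a unitary tensor category. Suppose $\langle PP,PP\rangle=3$ and $P$ has a nonzero rotation-invariant, self-adjoint trivalent vertex. Let $I$ be the projection of $PP$ onto $P$, and $I'$ its one-click rotation. Then the $SO(3)_q$ relation holds:
$$(k-1)(I-I')=\mathrm{id}-\mathrm{cup}\circ\mathrm{cap}.$$

**(Q6)** [EG] A semisimple complex Hopf algebra whose dimension is a product of two distinct primes is a group algebra or the dual of one.

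**The examples.** Those in (b) are maximal because $7$ is not a product of two index values greater than $1$. In (a) and (c), all depth 2 vertices of both principal graphs have dimension greater than $2$, whereas an intermediate subfactor would give one of dimension $1$ or $\varphi$. The examples in (b) have 2-box spaces of dimensions $7,4,3$. The two examples of index $4+2\sqrt3$ have 3-box spaces of dimensions $15$ and $14$. So the eight are distinct, and it remains to prove completeness.

**Standing notation.** Let $N\subset M$ be as in the Theorem. Put $X={}_NL^2(M)_M$, $\delta=d(X)$, $n=\delta^2$ and $\kappa=\frac{3+\sqrt{13}}2$. Then
$$\kappa^2=3\kappa+1,\qquad6.2<n<2\kappa+1<7.606,\qquad2.489<\delta<2.758.$$
Let $\mathcal C$ and $\mathcal C'$ be the tensor categories generated by $X\bar X$ and $\bar XX$. The hypotheses also hold for $\bar X$.

## 3. Three lemmas

**Lemma 1.** (i) *If $Y$ is simple and $W\subset Y\bar Y$ is simple with $d(W)>1$, then $\bar WW$ and $W\bar W$ each share a nontrivial summand with $Y\bar Y$.*

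(ii) *Every nontrivial simple summand of $X\bar X$ generates $\mathcal C$.*

*Proof.* The bimodule $WY$ properly contains $Y$, so $\langle\bar WW,Y\bar Y\rangle=\langle WY,WY\rangle\ge2$. The same applies to $\bar W$. Part (ii) follows from maximality. ∎

**Lemma 2.** *Let $Z$ be an $N$–$L$ bimodule with principal graph $A_{h-1}$, and suppose $Z\bar Z=1+W$ with $W\subset X\bar X$. Assume that $h$ is odd or $\langle W,X\bar X\rangle=1$. Then $X$ has the standard invariant of the reduced subfactor of $A_{h-1}$ at $f^{(j)}$, where $2j\le h-2$ and $X\bar X$ has $j+1$ simple summands.*

*Proof.* Consider the bipartite graph of left fusion by $Z$ and $\bar Z$ on simple $L$–$M$ and $N$–$M$ bimodules. On the component of $X$, the function $d$ is a positive eigenvector with eigenvalue $2\cos(\pi/h)$. So this component is an ADE diagram with Coxeter number $h$, and it has type A if $h$ is odd.

The valence of $X$ is $1+\langle W,X\bar X\rangle\ge2$. Under either hypothesis it equals $2$. Thus $X$ is joined to a leaf $S$ by a path of some length $j\ge1$ containing no branch point.

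The Temperley–Lieb fusion rules give $X\cong f^{(j)}S$ and $f^{(j+1)}S\ne0$. Hence $j\le h-3$ and $d(f^{(j)})>1$. By maximality, $S$ is invertible. Finally, $f^{(j)}$ and $f^{(h-2-j)}$ differ by an invertible bimodule, so we may take $2j\le h-2$. ∎

The next lemma is a Goldman-type statement in the sense of Izumi [I].

**Lemma 3.** *Suppose $X\bar X$ has no nontrivial invertible summand. Let $P\subset X\bar X$ be simple of dimension $p\in\{2,3\}$. Let $H$ be a group of $p$ invertible bimodules with $gP\cong P\cong Pg$ for all $g\in H$. Then $X$ is example* (b) *with $|H|=p$.*

*Proof.* The bimodules $gX$ are distinct and lie in $PX$ and in $\bar PX$. By dimension, $PX=\bar PX=\sum_g gX$. By Lemma 1(ii), the $gX$ are all the odd vertices of the principal graph.

Since $H$ fixes a simple object, its 3-cocycle is trivial. Hence $\sum_g g=\bar\iota\iota$ for a bimodule $\iota$ with $\iota g\cong\iota$. Then $\iota X$ is simple, and $\iota XV$ is a multiple of $\iota X$ for every $V\in\mathcal C'$. This gives a unitary fibre functor on $\mathcal C'$. Thus $n=7$, and $\mathcal C'$ is the representation category of a Kac algebra of dimension $\sum_g d(gX)^2=7p$.

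The category $\mathcal C'$ is not pointed, since otherwise $X\bar XX=7X$. By (Q6), $\mathcal C'=\operatorname{Rep}(G)$ for the nonabelian group $G$ of order $7p$.

The Q-system $\bar XX$ is now a 7-dimensional C\*-algebra with an ergodic $G$-action. Its blocks have equal size, so it is the algebra of functions on $G/G_0$, where $G_0$ has index $7$. This subgroup is unique up to conjugacy. ∎

## 4. Reduction to $X\bar X=1+P+Q$

If $X\bar X$ has a nontrivial invertible summand, then $\mathcal C$ is pointed by Lemma 1(ii). The subfactor is then a crossed product by a group of order $n=7$. This example is self-dual. **From now on, neither $X\bar X$ nor $\bar XX$ has a nontrivial invertible summand.**

### At least three nontrivial summands

We count summands with multiplicity. Let $P$ be one of least dimension $k>1$. Then $k\le(n-1)/3$, so $k^2<5$.

Suppose $k=2\cos(\pi/h)<2$. By Lemma 1, $P\bar P$ generates $\mathcal C$, so $P$ is an even vertex of its own principal graph. Dimensions of even vertices of a finite principal graph lie in the field generated by the index. Hence $k\in\mathbb Q(k^2)$, which forces $h$ to be odd. The graph is therefore $A_{h-1}$. Lemma 2 gives $j\ge3$ and $h\ge9$, so
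$$\delta\ge\sin(4\pi/9)/\sin(\pi/9)>2.8,$$
a contradiction.

So $k\ge2$. If $P$ were 2-supertransitive, Lemma 1(i) would give a summand of $X\bar X$ of dimension $k^2-1\ge3$, and then $n\ge8$. Thus $P$ is 1-supertransitive, and $k=2$ by (Q2).

Lemma 1(i) now gives $P\bar P=1+g+W$, with $g$ invertible and $W\subset X\bar X$ self-dual of dimension $2$. The same argument applied to $W$ gives $WW=1+g'+W'$ of the same form. Lemma 3 applies to $W$ and $\{1,g'\}$, giving example (b) with $|H|=2$.

### The case $X\bar X=1+2P$

Here $P$ is self-dual and $2.6<k=d(P)<\kappa$, so $\langle PP,P\rangle\le2$. Since $PX\supset2X$, we have $1+2\langle PP,P\rangle=\langle PX,PX\rangle\ge4$. Therefore
$$PP=1+2P+U,\qquad PX=2X+Y,$$
with $Y$ simple and $0<d(U)=k^2-2k-1<k$. Expanding $PX\bar X$ gives $Y\bar X=P+2U$.

Let $U_0\subset U$ be simple. Then $U_0X\supset2Y$, so $1+2\langle U_0P,U_0\rangle\ge4$. Thus $U_0P\supset P+2U_0$. The complement has dimension
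$$(k-2)d(U_0)-k<k^2-3k<1,$$
so it is zero. Hence $d(U_0)=k/(k-2)>2$, which forces $U=U_0$. Now $\mathcal C$ has exactly the simple objects $1,P,U$, contradicting (Q3).

### What remains

We are left with $X\bar X=1+P+Q$, where $P\not\cong Q$. Put $k=d(P)>1$ and $l=d(Q)>1$.

The one-click rotation $\mathcal F$ identifies the two 2-box spaces and commutes with rotation by $\pi$. So $\bar XX=1+P'+Q'$, and $P',Q'$ are self-dual exactly when $P,Q$ are.

## 5. The 3-box algebra

Let $T=\operatorname{End}(X\bar XX)$, with trace $\tau=\operatorname{Tr}/\delta$. A projection onto a summand $Y$ has trace $d(Y)/\delta$, which we call the *weight* of $Y$.

Let $\pi_0,\pi_1,\pi_2$ be the projections of $X\bar X$ onto $1,P,Q$, with traces $k_0=1$, $k_1=k$, $k_2=l$. In $T$ define
$$E_i=\pi_i\otimes1,\qquad A_i=\delta\,(1\otimes\mathcal F(\pi_i)).$$
The $A_i$ form a basis of the commutative algebra $1\otimes\operatorname{End}(\bar XX)$, and $A_0=1$. Taking adjoints permutes them as duality permutes $1,P,Q$. Write $A=A_1$.

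Let $z$ be the central projection onto the $X$-isotypic part. Then $zT$ is the algebra of operators on the 3-dimensional Hilbert space $\operatorname{Hom}(X,X\bar XX)$, and $\tau$ restricts to its usual trace. Write $(\cdot,\cdot)$ for the inner product, and put
$$\xi=\delta^{-1/2}(\mathrm{cup}\otimes1),\qquad\eta=\delta^{1/2}(1\otimes\mathrm{cup}),\qquad\eta_i=E_i\eta.$$
We choose the direction of $\mathcal F$ so that the first identity below holds. Isotopy gives
$$A_i\xi=\eta_i,\qquad\|\eta_i\|^2=k_i,\qquad A_i\eta=k_i\eta,\qquad A_0+A_1+A_2=\eta\eta^*.\tag{1}$$
We also have
$$\tau(E_iA_tE_jA_{t'}^*)=\begin{cases}(A_t\eta_j,\eta_i)&t=t',\\0&t\ne t'.\end{cases}\tag{2}$$

To prove (2), note that $E_i$ and $E_j$ do not touch the third string. In the closed diagram, $\pi_t$ and $\pi_{t'}$ are therefore joined by two parallel strings and merge into their product. This vanishes if $t\ne t'$. If $t=t'$, we may replace $\pi_{t'}$ by the identity. That replaces $A_{t'}^*$ by $\eta\eta^*$, and (2) follows.

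In particular $(A_t\eta_j,\eta_i)\ge0$, with equality only if $E_iA_tE_j=0$. Taking $t'=0$ gives $\tau(E_iA_t)=0$ for $t\ne0$.

Finally write
$$PX=X+\tilde P,\qquad QX=X+\tilde Q.$$
The projections $p=(1-z)E_1$ and $q=(1-z)E_2$ onto $\tilde P$ and $\tilde Q$ have traces $k-1$ and $l-1$, and $p+q=1-z$.

### The case $Q=\bar P$

Here $k=l=(n-1)/2<\kappa$. Lemma 1(i) and a dimension count show that $\bar PP$ contains each of $P,\bar P$ exactly once. So $PP=P+t\bar P+V$, where $V$ contains none of $1,P,\bar P$, and $t\le2$. Also $\langle\tilde P,\tilde P\rangle=2$ and $\langle\tilde P,\tilde Q\rangle=t$.

Suppose $t=2$. Then $d(V)=k^2-3k<1$, so $V=0$ and $k=3$. Write $P\bar P=1+P+\bar P+U$ and $\bar PP=1+P+\bar P+U'$, where $d(U)=d(U')=2$. From $\langle P\bar P,\bar PP\rangle=\langle PP,PP\rangle=5$ we get $\langle U,U'\rangle=2$. So $U=U'$ is a sum of two distinct invertibles. Lemma 3 gives example (b) with $|H|=3$.

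Now suppose $t\le1$. By (1) and (2), $AA^*$ has real coefficients in the basis $1,A,A^*$. Self-adjointness and evaluation on $\eta$ give
$$AA^*=k+\tfrac{k-1}2(A+A^*).$$
Hence $(A\eta_1,\eta_1)=k(k-1)/2$. Put $K=i(A-A^*)$. On $1-z$ we have $A+A^*=-1$, and so $K^2=n$ there. Since $(K\eta_1,\eta_1)=0$, formula (2) gives
$$\tau(pKp)=0,\qquad\tau((pKp)^2)=k(k-1).$$

If $t=0$, then $p$ commutes with $K$, and the second trace equals $n(k-1)$. This is false.

If $t=1$, then $\tilde P=R+Y$, where $R\subset\tilde Q$ and $Y$ has multiplicity one in $X\bar XX$. Let their weights be $\rho$ and $y$, so $\rho+y=k-1$. The operator $pKp$ is $\pm\delta$ on $Y$ and some scalar $\theta$ on $R$. Thus
$$\pm y\delta+\rho\theta=0,\qquad yn+\rho\theta^2=k(k-1).$$
Eliminating $\theta$ gives $yn=k\rho$, so $y<k(k-1)/(2k+1)<1$.

Therefore $Y\bar Y$ is self-dual of dimension less than $n$, and it contains neither $P$ nor $\bar P$. So $\bar XY$ is simple, and equals $P'$ or $Q'$. Both have dimension $k$, so $yn=k$. Then $\rho=1$ and $(k-2)(2k+1)=k$. This gives $n=3+2\sqrt2<6.2$, a contradiction.

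## 6. The self-dual case

From now on $P$ and $Q$ are self-dual. By (1) we can write $A^2=k+\lambda A+\mu A_2$, and then
$$k(k-1-\lambda)=l\mu,\quad(A\eta_1,\eta_1)=k\lambda,\quad(A\eta_1,\eta_2)=l\mu,\quad(A\eta_2,\eta_2)=l(k-\mu).\tag{3}$$
So $\lambda\ge0$ and $0\le\mu\le k$.

If $\mu=0$, then $(1+A)^2=(k+1)(1+A)$, so $\pi_0+\pi_1$ is a biprojection. Symmetrically, $\mu=k$ makes $\pi_0+\pi_2$ a biprojection. Maximality therefore gives $0<\mu<k$.

On $1-z$ we have $A_2=-1-A$. There $A$ has two eigenvalues $r>0>s$, with
$$r+s=\lambda-\mu,\qquad rs=\mu-k,\qquad(r+1)(s+1)=-l\mu/k.\tag{4}$$
In particular $s<-1$. Put $\Delta=r-s$.

**Polygons.** For $j\ge2$, take the Temperley–Lieb vector in $\operatorname{Hom}(1,(X\bar X)^j)$ that joins each $\bar X$ to the cyclically following $X$. Apply $\delta^{j/2-1}\pi_1^{\otimes j}$ to obtain $H_j\in\operatorname{Hom}(1,P^j)$. These vectors are rotation-invariant and self-adjoint, and $H_2$ is a standard cup for $P$. They satisfy
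$$\|H_j\|^2=(A^j\xi,\xi)=:w_j,\qquad\mathrm{cap}(H_j)=kH_{j-2}\quad(j\ge4),\tag{5}$$
where the cap joins any two adjacent legs.

For the first identity, the diagram is a cyclic chain of $j$ copies of $\pi_1$, which gives $\tau(A^j)/n=(A^j\xi,\xi)$. For the second, capping produces a partial trace of $\pi_1$, equal to $k/\delta$.

Since $w_3=k\lambda$, we see that **$P\not\subset PP$ implies $\lambda=0$.**

The next lemma assumes no ordering of $k$ and $l$.

**Lemma 4.** *Suppose $\lambda=0$. Then $\tilde Q\cong\tilde P+Y_r+Y_s$, where $Y_r,Y_s$ have weights $y_r>0$ and $y_s\ge0$ satisfying $y_r+y_s=l-k$ and*
$$\Delta y_s=k(1-\mu)+r(l-k)=\frac k\mu(-s-1)(r^2+r-\mu).\tag{6}$$
*In particular $l>k$ and $\mu\le r^2+r$. If $y_s=0$, then*
$$\delta=r^2+3r,\qquad l-k=(\delta+1)(r^2+r-1).\tag{7}$$

*Proof.* By (2), $pAp=0$. On $1-z$ we have $A^2=k-\mu-\mu A$. Hence $q_0=ApA/(k-\mu)$ is a subprojection of $q$ equivalent to $p$, and $Aq_0=pA-\mu q_0$. It follows that $A$ commutes with $p+q_0$, and so with $q-q_0$. Let $Y_r,Y_s$ be its eigenspaces in $q-q_0$.

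The equation $\tau(E_2A)=0$ reads
$$(k-\mu)-\mu(k-1)+ry_r+sy_s=0.$$
This gives the first equality in (6). The second follows from $s=-r-\mu$, $k=\mu-rs$ and $l=k(k-1)/\mu$.

If $y_s=0$, then $\mu=r^2+r$, and so
$$k=r(r^2+3r+1),\qquad l=(r^2+2r-1)(r^2+3r+1),\qquad n=(r^2+3r)^2.$$
This proves (7).

If $y_r=0$, the same algebra with $r,s$ exchanged gives $\mu=s^2+s$ and $n=(s^2+3s)^2$. Then $r=-s^2-2s>0$ forces $-2<s<0$. Thus $n\le81/16$, a contradiction. ∎

Now order $P,Q$ so that $k\le l$. Then $k<\kappa$ and $k+l<6.61$. Write
$$PP=1+aP+bQ+U,\qquad PQ=bP+cQ+V,\qquad QQ=1+cP+mQ+W,$$
where $U,V,W$ contain none of $1,P,Q$. Then
$$\langle\tilde P,\tilde P\rangle=a+b,\qquad\langle\tilde P,\tilde Q\rangle=b+c-1,\qquad\langle\tilde Q,\tilde Q\rangle=c+m.\tag{8}$$
We have $b,c\ge1$, since otherwise $1+P$ or $1+Q$ is a subalgebra. We also have $m\ge1$, since otherwise Lemma 4 applied to $Q$ gives $k>l$.

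**Lemma 5.** *The triple $(a,b,c)$ is $(0,1,1)$ or $(1,1,1)$.*

*Proof.* From $k^2\ge1+(a+b)k$ and $k<\kappa$ we get $a+b\le2$. From $kl\ge bk+cl$ and Cauchy–Schwarz we get $(\sqrt b+\sqrt c)^2\le k+l$, so $b+c\le3$. Three triples must be excluded.

*Case $(0,1,2)$.* By (8), $\tilde Q\supset2\tilde P$, so $l\ge2k-1$ and $k<2.54$. But $kl\ge k+2l$ means $(k-2)(l-1)\ge2$. This forces $k>2$ and $l>4.7$, a contradiction.

*Case $(0,2,1)$.* Here $\lambda=0$ and $2l\le k^2-1$, so $\mu\ge2k/(k+1)>1$. Lemma 4 gives
$$\mu\le r^2+r<r^2+\mu r=k-\mu.$$
Thus $l>2(k-1)$. Together with $2l\le k^2-1$, this gives $k>3$ and $l>4$, a contradiction.

*Case $(1,1,2)$.* Here $k>2$. Since $k\le l$ and $k+l<2\kappa$,
$$d(V)=(k-2)(l-1)-2<(\kappa-2)(\kappa-1)-2=1.$$
So $V=0$ and $l=k/(k-2)$. Expanding $P(PQ)=(PP)Q$ and $(PQ)Q=P(QQ)$ gives
$$U+2Q=mQ+W+UQ,\qquad2P+2W=mP+2U+PW.$$
Hence $m\le2$, $U=W$, and $PU=(2-m)P$.

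If $m=2$, then $\mathcal C$ has exactly the simple objects $1,P,Q$, contradicting (Q3).

If $m=1$, then $U$ is invertible and $\mathcal C$ has four simple objects. The equation $k^2=2+k+l$ becomes $k^3-3k^2-k+4=0$. This cubic is irreducible with nonsquare discriminant $229$. So $k$ is not cyclotomic, again contradicting (Q3). ∎

## 7. Type $(0,1,1)$ is example (c)

Here $\lambda=0$, and $\tilde P$ is simple and occurs once in $\tilde Q$.

A simple summand $Y$ of $QX$ satisfies $Y\bar X\supset Q$, so its weight is at least $l/n$. If $Y_r+Y_s$ is not simple, it follows that $l-k\ge2l/n$. This is equivalent to $(k+l)(l-k-1)\ge0$. Thus:
$$\text{if }Y_r+Y_s\text{ is not simple, then }l\ge k+1\text{ and each summand has weight}\ge l/n\ge\tfrac12.\tag{9}$$

### 7.1. The case $y_s=0$

By (7), $r<0.738$ and $l-k<1.07$.

Suppose $Y_r$ is not simple. By (9), it has a simple summand $Y$ of weight in $[0.5,0.535)$. Then $1<d(Y)<1.48$, so $d(Y)=\sqrt2$. Since $\bar XX$ has no nontrivial invertible summand, $Y\bar X$ is simple and equals $Q$. Hence $l=\sqrt2\,\delta$. But $2l<n+0.07<2.8\,\delta$, a contradiction.

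So $Y_r$ is simple and $T\cong M_3\oplus M_2\oplus\mathbb C$. The elements $E_i\eta\eta^*E_j$ span the first block, and $qAp\ne0$ generates the second as a $*$-algebra. The planar subalgebra generated by 2-boxes therefore has 14-dimensional 3-box space. By (Q4) it is example (c).

The even part of (c) has six simple objects $1,P,Q,g,gP,gQ$, with $g$ invertible. They satisfy
$$PP=1+Q+gP,\qquad PQ=P+Q+gQ.$$
All six remain simple in $\mathcal C$. They also remain distinct: $a=0$ gives $gP\not\cong P$ and $g\not\cong1$, while $c=1$ gives $gQ\not\cong Q$, and dimensions separate the other pairs. So $\operatorname{Hom}(1,(X\bar X)^j)$ has the same dimension in both planar algebras for every $j$. Hence $X$ is example (c).

### 7.2. The case $y_s>0$ is impossible

By (9), $l\ge k+1$ and $y_s\ge\frac12$. In particular $k<3<l$.

**Step 1: $d(U)<2$.** Suppose $\mu>1$. Since $\Delta=2r+\mu$, formula (6) gives $r(l-k-1)>\frac12$. Also $r^2+r<k-\mu<2$, so $r<1$ and $l>k+\frac32$. Then $k(k-1)=\mu l>k+\frac32$, so $k>2.58$ and $k+l>6.66$. This is a contradiction.

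Thus $\mu\le1$, and
$$u:=d(U)=k^2-1-l=k-1+l(\mu-1)<2.$$

**Step 2: $U=0$.** Otherwise $U$ is simple and self-dual. If $u>1$, Lemma 1(i) applied to $P$ shows that $UU$ contains $U$ or $Q$. Since $u^2<1+l$, it contains $U$. The remainder has dimension $u^2-u-1<1$, so $UU=1+U$.

Thus $u\in\{1,\varphi\}$, and $1+U$ is a subalgebra of $PP$. This gives $P\cong Y_1Y_2$ with $d(Y_1)^2=1+u$. Now $\bar Y_2Y_2$ is a proper nontrivial subalgebra of $PP=1+Q+U$, so $k^2/(1+u)$ equals $1+l$ or $1+u$.

The first is impossible because $k^2=1+l+u$. The second gives $k=1+u$ and $n=u^2+2u+2\in\{5,\,3\varphi^2\}$. Both values lie outside our range.

**Step 3: counting morphisms.** We now have $PP=1+Q$, $l=k^2-1$ and $n=k^2+k$. The index bounds give $k>2$ and $k^2-k-3<0$. Put
$$v=d(V)=k^3-k^2-2k+1>0.$$
Then
$$(k-1)v-l=k(k-1)(k^2-k-3)<0,$$
so $kv<l+v<2l$.

Every simple $V_0\subset V$ satisfies $PV_0\supset Q$. These inequalities therefore show that $V$ is simple and $V\not\subset PV$. Also $PV$ contains $Q$ once and does not contain $P$. From
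$$P^3=2P+Q+V,\qquad P^4=2\cdot1+P+3Q+V+PV$$
we get $\dim\operatorname{Hom}(1,P^7)=\langle P^3,P^4\rangle=2+4+1=7$.

**Step 4: the heptagon.** Here $\mu=k/(k+1)$. In the orthonormal basis $\eta_i/\sqrt{k_i}$, the operator $zA$ is tridiagonal by (3). Its diagonal is $(0,0,k-\mu)$, and its off-diagonal entries are $\sqrt k$ and $\sqrt{\mu(k-1)}$. Hence
$$w_5=k\mu(k-1)(k-\mu)>0,\qquad\frac{w_7}{w_5}=2k+2\mu(k-1)+(k-\mu)^2=\frac{k^2(k+2)^2}{(k+1)^2}.$$

Let $C_i$, for $i\in\mathbb Z/7$, be the rotations of $H_2\otimes H_5$. By (5) and $H_3=0$,
$$(C_i,C_i)=kw_5,\qquad(C_i,C_{i\pm1})=w_5,\qquad(H_7,C_i)=kw_5,$$
and all other products $(C_i,C_j)$ vanish.

Since $k>2$, this Gram matrix is positive definite. By Step 3, the $C_i$ form a basis of $\operatorname{Hom}(1,P^7)$. Therefore
$$H_7=\frac k{k+2}\sum_iC_i,\qquad\frac{w_7}{w_5}=\frac{7k^2}{k+2}.$$
Comparing the two values of $w_7/w_5$ gives
$$0=(k+2)^3-7(k+1)^2=k^3-k^2-2k+1=v,$$
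a contradiction.

## 8. Type $(1,1,1)$ is example (a)

Example (c) is self-dual. By §7 and Lemma 5, $\bar X$ must therefore also have type $(1,1,1)$.

Let $f_r,f_s$ be the dimensions of the nontrivial summands of $\bar XX$ on which $A$ acts by $r,s$. Put $f=\min(f_r,f_s)$. Since $k^2\ge1+k+l=n$, and likewise $f^2\ge n$,
$$\delta\le k,\,l,\,f_r,\,f_s\le n-1-\delta<3.85.\tag{10}$$
Then $l^2\ge1+k+ml$ forces $m\in\{1,2\}$. By (8),
$$\tilde P=R+Y_0,\qquad\tilde Q=R+Y_1+\dots+Y_m,$$
where $R$ and the $Y_i$ are simple and distinct.

The same description applies to $XP'$ and $XQ'$, with the same $R$ and the $Y_i$ possibly permuted. Indeed, $R$ is the only summand of multiplicity two in $X\bar XX$.

Let $\rho$ be the weight of $R$. Since $R\bar X\supset P+Q$, we have $\rho\ge(n-1)/n>5/6$. Let $Y$ be one of the $Y_i$ of least weight $y$. Then
$$y\le\min(k,f)-1-\rho,\qquad(m+1)y\le n-3-2\rho.\tag{11}$$

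**Step 1: a lower bound for $\rho$.** The morphism $x=qAp:\tilde P\to\tilde Q$ is supported on $R$. Since $x=q(A-\frac{r+s}2)p$, its norm is at most $\Delta/2$. By (2), (3) and (4),
$$\rho\,\frac{\Delta^2}4\ge\tau(x^*x)=l\mu-\frac{l\mu^2}k=rs(r+1)(s+1).$$
With $\sigma=r+s+1$, this becomes
$$\rho\ge\Big(\frac{\Delta^2+1-\sigma^2}{2\Delta}\Big)^2-1.\tag{12}$$

The identities $\tau(A)=0$ and $\tau(A^2)=nk$ read $k+f_rr+f_ss=0$ and $k^2+f_rr^2+f_ss^2=nk$. They give
$$\Delta^2=\frac{nkl}{f_rf_s},\qquad(n-1)\sigma=(l-k)+(f_s-f_r)\Delta.\tag{13}$$

**Step 2: $y<0.87$.**

*Suppose $m=1$.* Then $\{f_r,f_s\}=\{k,l\}$, so $\Delta=\delta$. Put $\epsilon=l-k$, which is less than $1.1$ by (10). By (13), $|\sigma|\le\epsilon/(\delta-1)$, and so
$$\frac{n+1}n\,\sigma^2\le\frac{1.2}{2.2}\,\epsilon^2\le\epsilon.$$
Now (12) gives $\rho\ge\frac{(n-1)^2}{4n}-\frac\epsilon2$. Since $k=(n-1-\epsilon)/2$,
$$y\le k-1-\rho\le\tfrac14\big(n-4-\tfrac1n\big)<0.87.$$

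*Suppose $m=2$.* If $n\le7.3$, then (11) gives $3y\le n-5+2/n<2.61$.

Let $n>7.3$. By (10), both $l-k$ and $|f_r-f_s|$ are at most $\gamma(n-1)$, where $\gamma=1-2\delta/(n-1)$ satisfies $\gamma^2<0.028$. By (13),
$$\Delta^2\ge n(1-\gamma^2)>7,\qquad|\sigma|\le\gamma(1+\Delta).$$
Therefore
$$\frac{\Delta^2+1-\sigma^2}{2\Delta}\ge(1-\gamma^2)\frac{\Delta+\Delta^{-1}}2-\gamma^2>0.972\cdot\frac4{\sqrt7}-0.028>\sqrt2.$$
So $\rho>1$ by (12), and $3y<n-5<2.61$.

In both cases $d(Y)^2=ny^2<5.8<3+2\sqrt2$.

**Step 3: $k=\delta$.** If $Y\bar X$ or $\bar XY$ is simple, it is one of $P,Q,P',Q'$. Then (10) gives $d(Y)\le\delta-1-\delta^{-1}<1.4$, so $Y$ is invertible. In that case $Y\bar X\in\{P,Q\}$ has dimension $\delta$, and $k=\delta$ by (10).

Otherwise $Y\bar Y$ contains $P$ or $Q$, and $\bar YY$ contains $P'$ or $Q'$.

Suppose $Y$ is 1-supertransitive. Then $d(Y)^2\ge2+\delta>4$. By Step 2 and (Q2), $d(Y)^2\ge5$ and $\min(k,f)\le\varphi^2$. But then (10) and (11) give
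$$d(Y)=\delta y\le\varphi^2\big(\varphi^2-\tfrac{11}6\big)<2.1,$$
a contradiction.

So $Y\bar Y=1+P_0$, where $\{P_0,Q_0\}=\{P,Q\}$. The index of $Y$ lies in $(3.4,5)$. Since $Q_0\subset P_0P_0$, the object $Q_0$ is at depth 4 in the principal graph of $Y$.

If $Y$ is 4-supertransitive, then $P_0P_0=1+P+Q$. So $d(P_0)=\delta$, and $k=\delta$.

If not, apply (Q1) with $d(Q_0)>2.4$ and $k+l<3+\sqrt{13}$. Two possibilities remain.

* $Y$ has graph 3311, with $k=1+\sqrt3$ and $l=2+\sqrt3$. Then $k=\delta$.
* $Y$ has graph $E_7^{(1)}$, with $k=l=3$. By Lemma 1(ii), all dimensions in $\mathcal C$ are then integers. But $X\bar Y\in\mathcal C$ has dimension $2\sqrt7$, a contradiction.

**Step 4: identification.** Since $k=\delta$, we have $PP=1+P+Q$. Also $\lambda\ne0$, because otherwise Lemma 4 would give $\langle\tilde P,\tilde Q\rangle\ge2$. So $H_3\ne0$, and (Q5) applies.

Define a multiplication on $1+P$ as follows. Its component $PP\to1$ is the cap, and its component $PP\to P$ is $\sqrt{k-1}$ times the trivalent vertex normalized to be a coisometry. Associativity is exactly the relation in (Q5), together with rotation invariance. So $1+P$ is a Q-system, and $1+P=Z\bar Z$ for a simple bimodule $Z$.

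The index of $Z$ is $1+\delta\in(3.48,3.76)$. Hence it equals $4\cos^2(\pi/h)$ with $h\in\{9,10,11,12\}$. The principal graph of $Z$ has the vertex $Q$, of dimension greater than $2$, at depth 4. By (Q1), this graph is $A_{h-1}$. Lemma 2, with $j=2$, shows that $X$ is example (a).

This completes the proof of the Theorem. ∎

## References

[AMP] Afzaly, Morrison, Penneys, *The classification of subfactors with index at most $5\frac14$*, Mem. Amer. Math. Soc. 284 (2023).

[B] Bisch, *A note on intermediate subfactors*, Pacific J. Math. 163 (1994).

[BJL] Bisch, Jones, Liu, *Singly generated planar algebras of small dimension, Part III*, Trans. Amer. Math. Soc. 369 (2017); arXiv:1410.2876.

[CGS] Cameron, Goethals, Seidel, *Strongly regular graphs having strongly regular subconstituents*, J. Algebra 55 (1978).

[EG] Etingof, Gelaki, *Semisimple Hopf algebras of dimension $pq$ are trivial*, J. Algebra 210 (1998).

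[ENO] Etingof, Nikshych, Ostrik, *On fusion categories*, Ann. of Math. 162 (2005).

[GS] Grossman, Snyder, *Quantum subgroups of the Haagerup fusion categories*, Comm. Math. Phys. 311 (2012); arXiv:1102.2631.

[I] Izumi, *Group-subgroup subfactors revisited*.

[IMPPS] Izumi, Morrison, Penneys, Peters, Snyder, *Subfactors of index exactly 5*, Bull. Lond. Math. Soc. 47 (2015).

[J] Jones, *Quadratic tangles in planar algebras*, Duke Math. J. 161 (2012).

[JMS] Jones, Morrison, Snyder, *The classification of subfactors of index at most 5*, Bull. Amer. Math. Soc. 51 (2014); arXiv:1304.6141.

[Liu] Liu, *Yang–Baxter relation planar algebras*, arXiv:1507.06030.

[LMP] Liu, Morrison, Penneys, *1-supertransitive subfactors with index at most $6\frac15$*, Comm. Math. Phys. 334 (2015); arXiv:1310.8566.

[MP] Morrison, Peters, *The little desert? Some subfactors with index in the interval $(5,3+\sqrt5)$*, Internat. J. Math. 25 (2014); arXiv:1205.2742.

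[MPS] Morrison, Peters, Snyder, *Categories generated by a trivalent vertex*, Selecta Math. 23 (2017); arXiv:1501.06869.

[O] Ostrik, *Pivotal fusion categories of rank 3*, Mosc. Math. J. 15 (2015).

[T] Terwilliger, *The subconstituent algebra of an association scheme, I*, J. Algebraic Combin. 1 (1992).
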